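# A matrix proof of the Papadima–Suciu monodromy theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Papadima and Suciu proved that 1-formality forbids Jordan blocks of size greater than 1, at the eigenvalue 1, in the algebraic monodromy of an iterated group extension. We derive their theorem directly from the definition of 1-formality, by comparing a commutator of $3\times3$ matrices with a commutator of $2\times2$ matrices. The argument also weakens the finiteness hypotheses.

## 1. Introduction

A finitely generated group is *1-formal* if its Malcev Lie algebra is the completion of a quadratic Lie algebra. This is the definition used in [PS1], and we spell it out in §2. For a group $A$, write $H_1(A,\mathbb C)=A_{\rm ab}\otimes\mathbb C$ and $b_1(A)=\dim H_1(A,\mathbb C)$.

**Theorem.** *Consider group extensions*

$$1\to N\to G\xrightarrow{\ \nu\ }\mathbb Z\to1,\qquad 1\to K\to\pi\xrightarrow{\ \chi\ }G\to1,$$

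*where $b_1(N)<\infty$, $b_1(K)<\infty$, and $\pi$ is finitely generated and 1-formal. Let $T$ be the monodromy action of $1\in\mathbb Z$ on $H_1(N,\mathbb C)$. Then every Jordan block of $T$ for the eigenvalue $1$ has size $1$.*

For $\pi$ finitely presented, this is the main theorem of Papadima and Suciu [PS1, Theorem 1.1].

### Previous work

The original proof first reduces to the case $\pi=G$, using the Hochschild–Serre spectral sequence. It then combines three substantial results:

- the relation between Jordan blocks and Aomoto–Betti numbers, obtained from an equivariant spectral sequence [PS2];
- the Dwyer–Fried finiteness criterion [DF], as refined in [PS3];
- the tangent cone theorem of Dimca, Papadima and Suciu [DPS].

A second approach relates Jordan blocks to Massey products. It begins with Fernández–Gray–Morgan [FGM] and was developed by Bazzoni–Fernández–Muñoz [BFM], Kohno–Pajitnov [KP], Pajitnov [Pa] and Liu–Maxim–Wang [LMW]. It gives the analogous conclusion, in all degrees, for formal spaces.

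The simplest earlier argument I know is that of Budur, Liu and Wang [BLW, §§3–4], also for formal spaces. They compute the completed Alexander modules from a deformed de Rham complex, show that the answer is invariant under quasi-isomorphisms, and then replace forms by cohomology. To obtain the Theorem by these later methods, one must also translate the hypothesis on the Malcev Lie algebra into one on differential graded algebras, and pass from $\pi$ to $G$. For the statement about 1-formal groups, Suciu's account of November 2026 [Su, §1.1] cites the original paper.

### What is new

The contribution is the proof, which has three steps.

1. A Jordan block gives a representation of $\pi$ by unitriangular $3\times3$ matrices.
2. By 1-formality, this gives a representation by affine $2\times2$ matrices over $\mathbb C[[s]]$.
3. Finiteness of $b_1(K)$ and $b_1(N)$ rules out that representation.

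The proof uses no spectral sequences, jump loci, cup or Massey products, minimal models or local systems. It needs no reduction to $\pi=G$. Beyond the definitions and linear algebra, its only input is the Baker–Campbell–Hausdorff formula. Finite presentability is never used, and §5 removes the hypothesis $b_1(N)<\infty$ as well.

Several of the ideas have precedents. Detecting Alexander modules by triangular representations goes back to Burde [Bu] and de Rham [dR], and Jebali [Je] treats larger Jordan blocks in this way. Dwyer [Dw] related unitriangular representations to cup and Massey products. Kapovich and Millson [KM, Theorem 17.1] used the quadratic presentation to describe deformations of the trivial representation. The Lemma below can be viewed as an explicit formal version of the small part of the tangent cone theorem that is needed here. None of these results is assumed.

## 2. The definition of 1-formality

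Let $I$ be the augmentation ideal of $\mathbb Q\pi$. Following Quillen [Qu, Appendix A], the *Malcev Lie algebra* $\mathfrak m$ of $\pi$ is the Lie algebra of primitive elements of $\widehat{\mathbb Q\pi}=\varprojlim\mathbb Q\pi/I^k$, with the $I$-adic filtration. It lies in the closure of $I$ and contains $\log g$ for each $g\in\pi$. The Baker–Campbell–Hausdorff formula gives

$$\log(gh)=\log g+\log h+\tfrac12[\log g,\log h]+\cdots. \tag{1}$$

The group $\pi$ is *1-formal* if $\mathfrak m$ is isomorphic, as a filtered Lie algebra, to the degree completion of a Lie algebra with generators $x_1,\dots,x_d$ of degree 1 and defining relations of the form

$$\sum_{i<j}r_{ij}[x_i,x_j]=0,\qquad r_{ij}\in\mathbb Q. \tag{2}$$

We fix such an isomorphism. Lie homomorphisms below are $\mathbb Q$-linear. If one prefers to define 1-formality over $\mathbb R$ or $\mathbb C$, the proof is the same.

## 3. From $3\times3$ to $2\times2$ matrices

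**Lemma.** *Let $\pi$ be 1-formal. For every complex representation of $\pi$ of the form*

$$\sigma(g)=\begin{pmatrix}1&\alpha(g)&*\\0&1&\beta(g)\\0&0&1\end{pmatrix},$$

*there is a representation of $\pi$ over $\mathbb C[[s]]$ of the form*

$$\rho(g)=\begin{pmatrix}e^{s\alpha(g)}&f(g)\\0&1\end{pmatrix},\qquad f(g)\equiv s\beta(g)\pmod{s^2}.$$

*Proof.* The linear extension of $\sigma$ sends $I$ to strictly upper triangular matrices. So it kills $I^3$, extends to $\widehat{\mathbb Q\pi}$, and restricts to a continuous Lie homomorphism on $\mathfrak m$:

$$\sigma(x)=\begin{pmatrix}0&a(x)&*\\0&0&b(x)\\0&0&0\end{pmatrix}\qquad(x\in\mathfrak m).$$

The linear maps $a$ and $b$ vanish on brackets, hence on the part of $\mathfrak m$ of degree $\ge2$. Since $\sigma(\log g)=\log\sigma(g)$, we have $a(\log g)=\alpha(g)$ and $b(\log g)=\beta(g)$.

Put $a_i=a(x_i)$, $b_i=b(x_i)$, and

$$X_i=\sigma(x_i),\qquad Y_i=s\begin{pmatrix}a_i&b_i\\0&0\end{pmatrix}.$$

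Writing $E_{kl}$ for the matrix units, we compute

$$[X_i,X_j]=(a_ib_j-a_jb_i)\,E_{13},\qquad [Y_i,Y_j]=(a_ib_j-a_jb_i)\,s^2E_{12}. \tag{3}$$

The $X_i$ satisfy the relations (2), so by (3) the $Y_i$ satisfy them too. Thus $x_i\mapsto Y_i$ defines a Lie homomorphism. It sends elements of degree $k$ into $s^kM_2(\mathbb C)$, so it extends continuously to

$$\psi\colon\mathfrak m\to sM_2(\mathbb C[[s]]).$$

By (1) and the same formula for matrices, $\rho(g)=\exp\psi(\log g)$ is a representation of $\pi$.

All brackets of length $\ge2$ in the $Y_i$ are multiples of $s^2E_{12}$. Splitting $\log g$ into its part of degree 1 and its part of degree $\ge2$ therefore gives

$$\psi(\log g)=\begin{pmatrix}s\alpha(g)&s\beta(g)+O(s^2)\\0&0\end{pmatrix}.$$

The exponential of this matrix has the required form. ∎

## 4. Proof of the Theorem

Choose $\tau\in G$ with $\nu(\tau)=1$. Then $G=N\rtimes\langle\tau\rangle$, and $T$ is induced by $n\mapsto\tau n\tau^{-1}$.

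**Step 1.** Suppose $T$ has a Jordan block of size $\ge2$ for the eigenvalue 1. Then so does its transpose. Hence there are linear forms $\lambda\neq0$ and $\mu$ on $H_1(N,\mathbb C)$ with

$$\lambda T=\lambda,\qquad \mu T=\mu+\lambda. \tag{4}$$

Regard them as homomorphisms $N\to\mathbb C$, and define

$$\sigma(n\tau^k)=\begin{pmatrix}1&k&\mu(n)\\0&1&\lambda(n)\\0&0&1\end{pmatrix}\qquad(n\in N,\ k\in\mathbb Z).$$

This is a representation of $G$. Indeed, it is a homomorphism on $N$ and on $\langle\tau\rangle$, it satisfies $\sigma(n\tau^k)=\sigma(n)\sigma(\tau)^k$, and (4) says that $\sigma(\tau n\tau^{-1})=\sigma(\tau)\sigma(n)\sigma(\tau)^{-1}$.

**Step 2.** Apply the Lemma to $\sigma\circ\chi$, for which $\alpha=\nu\circ\chi$. On $\Gamma=\chi^{-1}(N)$ we have $\alpha=0$, so $f\colon\Gamma\to(\mathbb C[[s]],+)$ is a homomorphism. It is nonzero, because its coefficient of $s$ is $\lambda\circ\chi$. Choose $p\in\pi$ with $\chi(p)=\tau$. Conjugating by $\rho(p)$ gives

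$$f(pgp^{-1})=e^sf(g)\qquad(g\in\Gamma). \tag{5}$$

**Step 3.** A finite-dimensional subspace of $\mathbb C[[s]]$ that is stable under multiplication by $e^s$ must be zero. Indeed, for $v\ne0$ the series $(e^s-1)^jv$, $j\ge0$, have distinct orders of vanishing, so they are linearly independent.

The span of $f(K)$ has dimension at most $b_1(K)$. It is stable under $e^s$ by (5), since $K$ is normal in $\pi$. Hence $f(K)=0$, and $f|_\Gamma$ factors through $\Gamma/K\cong N$.

The span of $f(\Gamma)$ therefore has dimension at most $b_1(N)$, and it too is stable by (5). Hence $f(\Gamma)=0$, contradicting Step 2. ∎

## 5. Removing the hypothesis on $N$

**Proposition.** *Keep all hypotheses of the Theorem except $b_1(N)<\infty$. Then $\ker(T-1)^2=\ker(T-1)$ on $H_1(N,\mathbb C)$.*

*Proof.* The group $G$ is generated by $\tau$ and finitely many elements of $N$. The conjugates of these elements by powers of $\tau$ generate $N$. So $H_1(N,\mathbb C)$ is a finitely generated module over the principal ideal domain $\mathbb C[t^{\pm1}]$, with $t$ acting as $T$. Write it as $V\oplus F$, where $F$ is free and $V$ is the torsion submodule. Then $V$ is finite-dimensional and contains $\ker(T-1)^2$.

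If the conclusion fails, then $T|_V$ has a Jordan block of size $\ge2$ for the eigenvalue 1. Choose $\lambda\ne0$ and $\mu$ on $V$ satisfying (4), and extend them by zero on $F$. Construct $f$ as in Steps 1 and 2.

As in Step 3, $f(K)=0$. So $f$ induces a linear map $\bar f\colon H_1(N,\mathbb C)\to\mathbb C[[s]]$ with $\bar fT=e^s\bar f$ and $\bar f\equiv s\lambda\pmod{s^2}$. The space $\bar f(V)$ is finite-dimensional and stable under $e^s$, hence zero. Thus $\lambda|_V=0$, a contradiction. ∎

Neither 1-formality nor the hypothesis on $K$ can be omitted. The integral Heisenberg group $G=\mathbb Z^2\rtimes\mathbb Z$ has monodromy $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Taking $\pi=G$ shows that 1-formality is needed, as observed in [PS1]. The group $G$ is also a quotient of the free group of rank two, which is 1-formal, so some hypothesis on $K$ is needed.
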